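\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sR}{\mathcal R}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Normality of the closed Jacobian locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the closure of the moduli space of curves in the Satake
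compactification of $A_g$ is normal if and only if $g\le4$.

For $g\ge5$ we find all the normal points of the closed Jacobian locus in
Siegel space. They are the Jacobians of smooth curves, the products of an
elliptic curve with a non-hyperelliptic Jacobian, and the products of an
abelian surface with the Jacobian of a curve whose Wahl map is surjective.
In genus $4$ every Teichm\"uller modular form of even weight at least $14$
extends to a Siegel modular form. In every higher genus extension fails in
all large even weights, and we determine the order of growth of the
obstruction.
\end{abstract}
2020 MSC: 14H42, 14H10, 32G20, 11F46

\section{Introduction}

The local Torelli problem for curves asks whether the periods of a curve
generate the local ring of its moduli space. For smooth complex curves Oort
and Steenbrink \cite{OS} showed that they do. The map $M_g\to A_g$ of coarse
moduli spaces is an immersion, and so its image is a normal variety.

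This image is not closed. Its closure $J_g$ consists of all products of
Jacobians \cite{Ho}, and over a product the period map usually has a fibre of
positive dimension. There the local Torelli problem asks whether a
holomorphic function that is defined near the whole fibre must come from
$A_g$. That is, it asks whether $J_g$ is normal. The same question arises for
the inverse image $\fJ_g$ of $J_g$ in Siegel space $\fH_g$ and for the
closure $J_g^S$ of $J_g$ in the Satake compactification $A_g^S$. Both $J_g^S$
and its normalization go by the name of the Satake compactification of $M_g$,
and we know of no place in the literature where it is decided whether they
are the same.

We answer the question in every genus. Briefly,
\begin{enumerate}
\item each of $\fJ_g$, $J_g$ and $J_g^S$ is normal exactly when $g\le4$, and
\item for $g\ge5$ the normal points of $\fJ_g$ can be listed. The list
involves the Wahl map, so that the singularities of the Jacobian locus in
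genus $g$ detect curves of genus $g-2$ on K3 surfaces.
\end{enumerate}

The proof compares two graded rings. We plumb curves together and expand
functions in powers of the plumbing parameters. The leading coefficients of
arbitrary functions are pluricanonical forms on the components of the
degenerate curve. The leading coefficients of functions of the periods can be
read off from an expansion of the period matrix to third order. In genus $4$
a separate argument is needed along the boundary of $A_4^S$.

\begin{notation}
We work over $\C$, and all the loci above are reduced. Abelian varieties are
principally polarized, and their products and automorphisms respect the
polarizations. We write $\Gamma_g=Sp_{2g}(\Z)$, and $A_\tau$ is the abelian
variety with period matrix $\tau$. Its automorphism group is the stabilizer
of $\tau$ in $\Gamma_g$. In an expression $\Jac(C)$ the curve $C$ is smooth.
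\end{notation}

\section{Earlier work and precise statements}

The derivative of the period matrix at a reducible curve was studied by Fay
\cite{F}. Yamada \cite{Y} gave corrected expansions for the plumbing $zw=t$,
which is the one that we use, and Hu and Norton \cite{HN} extended them to
all stable curves. The leading terms have been used to study the Jacobian
locus near products. Shepherd-Barron \cite{SB} considers its tangent cone
along the products of elliptic curves and shows that it is unibranch there.
Drakengren \cite{D} proves that the fibre product of the Torelli map with any
product locus is reduced. Neither result decides normality.

Recall that the \emph{Wahl map} of a smooth curve $C$ of genus $h$ is
$$\Phi_C:{\textstyle\bigwedge^2}H^0(C,K)\to H^0(C,K^3),\qquad
f\,dz\wedge g\,dz\mapsto(fg'-gf')\,dz^3 .$$
It is not surjective if $2\le h\le9$, by a count of dimensions, nor if $C$ is
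hyperelliptic, since then its image is fixed by the involution. Brawner
\cite{Br} showed that it is not surjective if $C$ is trigonal. The second
Gaussian map is known to be related to the second fundamental form of
$\fJ_h$ at a smooth point \cite{CPT}. The Wahl map, which is the first
Gaussian map, turns out to govern the singularities of $\fJ_{h+2}$.

\begin{theorem}\label{intro1}
(see Theorem \ref{main}) Suppose that $g\ge5$. Then $\fJ_g$ is normal at
$\tau$ if and only if $A_\tau$ is one of the following:
\begin{enumerate}
\item[(a)] the Jacobian of a smooth curve;
\item[(b)] $E\times\Jac(C)$, where $E$ is an elliptic curve and $C$ is not
hyperelliptic;
\item[(c)] $S\times\Jac(C)$, where $S$ is an abelian surface, possibly a
product, and $\Phi_C$ is surjective.
\end{enumerate}
\end{theorem}

Wahl \cite{W} proved that $\Phi_C$ is not surjective if $C$ lies on a K3
surface. Conversely, Arbarello, Bruno and Sernesi \cite{ABS} proved that a
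Brill--Noether--Petri curve of genus $h\ge12$ whose Wahl map is not
surjective lies on a K3 surface or on a limit of them. Ciliberto, Harris and
Miranda \cite{CHM} proved surjectivity for the general curve when $h=10$ or
$h\ge12$, so case (c) does occur when $g=12$ or $g\ge14$.

\begin{theorem}\label{intro2}
(= Corollary \ref{nonnormal} and Theorem \ref{four}(i)) Each of $\fJ_g$,
$J_g$ and $J_g^S$ is normal if and only if $g\le4$.
\end{theorem}

For $g\le3$ there is nothing to prove, because $J_g=A_g$.

A \emph{Teichm\"uller modular form} of weight $k$ is a section of $\lambda^k$
on the stack $\overline{\mathcal M}_g$, where $\lambda$ is the determinant of
the Hodge bundle. These forms were studied by Tsuyumine \cite{T} and Ichikawa
\cite{Ic}, and the projective spectrum of their ring is the normalization of
$J_g^S$. Let $r_{g,k}$ be the restriction map from Siegel modular forms of
weight $k$ for $\Gamma_g$ to Teichm\"uller modular forms. In genus $3$ it is
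surjective for even $k$, and the whole ring is obtained by adjoining one form
of weight $9$ \cite{Ic}. Carpi and Codogni \cite{CC} have recently compared
the two kinds of form by means of partition functions of vertex algebras.
Here we fix the genus and let the weight vary.

\begin{theorem}\label{intro3}
(= Theorems \ref{four}(ii) and \ref{growth})
\begin{enumerate}
\item[(i)] $r_{4,k}$ is surjective for every even $k\ge14$.
\item[(ii)] If $g\ge5$ then there are $c_1,c_2>0$ such that
$$c_1k^{3g-6}\le\dim\operatorname{coker}r_{g,k}\le c_2k^{3g-6}$$
for all sufficiently large even $k$.
\end{enumerate}
\end{theorem}

We do not determine which points of $J_g^S-J_g$ are normal when $g\ge5$.

\section{The period map for curves of compact type}

A \emph{marking} of a stable curve of compact type is a symplectic basis of
its integral homology. Marked curves have no automorphisms. Those of genus
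$g\ge2$ are classified by a complex manifold $\fT_g$, whose universal family
is everywhere a Kuranishi family. The period map
$$p:\fT_g\to\fH_g$$
is proper and $\Gamma_g$-equivariant, and its image is $\fJ_g$; see
\cite{Ha}. We put $\fT_1=\fH_1$. Let $\sigma$ be the involution of $\fT_g$
that changes the sign of the marking.

We shall use the following classical facts \cite{ACG}, \cite{OS}.
\begin{enumerate}
\item An isomorphism between Jacobians is induced, up to sign, by an
isomorphism of curves (Torelli), and the indecomposable factors of an abelian
variety are unique.
\item The cotangent space to $\fT_g$ at a smooth curve $C$ is $H^0(C,K^2)$.
If the $\eta_j$ are the normalized $1$-forms then $d\tau_{jk}$ is a fixed
non-zero multiple of $\eta_j\eta_k$ (Rauch).
\item If $C$ is not hyperelliptic then $\Sym^nH^0(C,K)\to H^0(C,K^n)$ is
surjective for all $n$ (Noether). So $p$ is an immersion at $C$. It is also
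an immersion at a smooth curve of genus $2$.
\end{enumerate}

Suppose that $F$ is a union of connected components of a fibre
$p^{-1}(\tau)$. Write $\sO(F)$ for the ring of germs of holomorphic functions
on $\fT_g$ along $F$. Call an element of $\sO(F)$ a \emph{period function} if
it is the pullback of a holomorphic germ on $\fH_g$ at $\tau$.

\begin{lemma}\label{translate}
$\fJ_g$ is normal at $\tau$ if and only if every $\sigma$-invariant element
of $\sO(p^{-1}(\tau))$ is a period function. $J_g$ is normal at $[A_\tau]$ if
and only if every $\Aut(A_\tau)$-invariant element is a period function.
\end{lemma}

\begin{proof}
The space $\fT_g/\sigma$ is normal. By the Torelli theorem it maps properly
and bimeromorphically onto $\fJ_g$. So the normalization of
$\sO_{\fJ_g,\tau}$ is $\sO(p^{-1}(\tau))^\sigma$. The analytic local ring of
$J_g$ and its normalization are obtained from these two rings by taking
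invariants under $\Aut(A_\tau)$, a group which contains $\sigma$.
\end{proof}

The next lemma is a form of Zariski's subspace theorem. It allows us to test
normality at one point of the fibre.

\begin{lemma}\label{test}
Suppose that $p^{-1}(\tau)$ is the disjoint union of $F$ and $\sigma F$,
where $F$ is connected, and that $x\in F$. Assume that for every $f\in\sO(F)$
and every $n$ there is a period function that is congruent to $f$ modulo
$\fm_x^n$. Then $\fJ_g$ is normal at $\tau$.
\end{lemma}

\begin{proof}
Put $R=\sO_{\fH_g,\tau}$ and $M=\sO(F)\cong\sO(p^{-1}(\tau))^\sigma$. Then
$M$ is a local ring of the Stein factorization of $p$. So it is a normal
analytic local ring of dimension $d=3g-3$ that is finite over $R$, and its
completion $\widehat M$ is a domain.

Choose a system of parameters $y_1,\dots,y_d$ in $M$. They define a
generically finite map on a neighbourhood of $F$, so
$dy_1\wedge\dots\wedge dy_d$ is not identically zero near $x$. By the chain
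rule the kernel of $\C[[y_1,\dots,y_d]]\to\widehat\sO_{\fT_g,x}$ is then
stable under all partial derivatives, and so it is zero. Since $\widehat M$
is a domain that is finite over $\C[[y_1,\dots,y_d]]$, the map
$\widehat M\to\widehat\sO_{\fT_g,x}$ is also injective.

By Chevalley's lemma there is therefore an $n$ such that every element of $M$
that lies in $\fm_x^n$ lies in $\fm_R\widehat M\cap M=\fm_RM$. The hypothesis
gives $M=R\cdot1+\fm_RM$, and so $R\to M$ is surjective by Nakayama's lemma.
\end{proof}

\section{Plumbing two curves to third order}\label{plumbing}

Fix marked smooth curves $C_1$ and $C_2$ of genera $a,b\ge1$, with $a+b=g$,
and let $\tau_0$ be the direct sum of their period matrices. Let $B_i$ be a
small neighbourhood of $C_i$ in $\fT_a$ or $\fT_b$, as appropriate, and put
$B=B_1\times B_2$, with base point $0$. If $C_i$ has genus at least $2$, let
$X_i\to B_i$ be the universal curve. If it has genus $1$, let $X_i$ be the
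zero section of the universal curve. In both cases $K_i$ is the restriction
to $X_i$ of the relative cotangent bundle of the universal curve.

Identifying a point $x\in X_1$ with a point $y\in X_2$ embeds
$D=X_1\times X_2$ in $\fT_g$ as a locally closed smooth divisor. Its conormal
bundle is $K_1\boxtimes K_2$. Let $F$ be the fibre of $D\to B$ over $0$.

The group $\Lambda=\{\pm1\}^2\subset\Aut(A_{\tau_0})$ changes the signs of
the two markings. By the Torelli theorem $p^{-1}(\tau_0)$ is the union of the
translates of $F$ under $\Lambda$, and distinct translates are disjoint. The
stabilizer of $F$ is generated by the signs on those $C_i$ that are elliptic
or hyperelliptic.

Choose local fibre co-ordinates on the two universal curves, and translate
them to get co-ordinates $z$ and $w$ that are centred at $x$ and $y$. The
plumbing $zw=t$ identifies $\fT_g$ locally with the product of $D$ and a disc
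with co-ordinate $t$, and $t$ corresponds to the section $dz\,dw$ of the
conormal bundle \cite[Ch.~XI]{ACG}. Write the period matrix of the plumbed
curve as
$$\tau=\begin{pmatrix}\tau_1&Q\\ {}^tQ&\tau_2\end{pmatrix},$$
where $Q$ is an $a\times b$ block. Let $\omega\in\C^a$ and $\eta\in\C^b$ be
the vectors of values, at $x$ and $y$, of the normalized $1$-forms of the two
components, in terms of $dz$ and $dw$. A prime denotes the derivative with
respect to $z$ or $w$.

The following formulae are contained in \cite{Y}. We include a proof, since
we need the exact shape of the higher terms. Put $c=-2\pi\sqrt{-1}$.

\begin{proposition}\label{expansion}
There are holomorphic functions $\alpha$ and $\gamma$ such that
\begin{align*}
Q&=c\left(t\,\omega\otimes\eta+\tfrac12t^2\,\omega'\otimes\eta'\right)+O(t^3),\\
\tau_2&=\tau_2\vert_{t=0}+t^2\alpha\,\eta\otimes\eta
+t^3\gamma\,(\eta\otimes\eta'+\eta'\otimes\eta)+O(t^4).
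\end{align*}
There is a similar formula for $\tau_1$, with $\omega$ in place of $\eta$.
\end{proposition}

\begin{proof}
Let $\Omega$ be one of the normalized $1$-forms on the plumbed curve. The
vanishing cycle is homologous to zero, so on the neck
$$\Omega=d\sum_{n\ge1}(u_nz^n+v_nw^n),$$
where $u_n$ and $v_n$ are holomorphic in $t$. Expand $\Omega$ in powers of
$t$ on the second component. The coefficient of $t^m$ is a meromorphic form
whose polar part is the coefficient of $t^m$ in $d\sum u_nt^nw^{-n}$, and its
$A$-periods vanish if $m>0$. The corresponding statement holds on the first
component.

By the bilinear relations, the form with polar part $d(w^{-n})$ and no
$A$-periods has $B$-periods $c\,\eta^{(n-1)}/(n-1)!$. So the vector of
$B$-periods of $\Omega$ on the second component exceeds its value at $t=0$ by
\begin{equation}\label{periods}
c\sum_{n\ge1}t^nu_n\,\eta^{(n-1)}/(n-1)! .
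\end{equation}

Suppose that $\Omega$ is the $i$-th form, with $i\le a$. Then $v_n=O(t)$. So
the polar part on the first component is $O(t^2)$, and
$u_n=\omega_i^{(n-1)}/n!+O(t^2)$. Now (\ref{periods}) gives the formula for
$Q$.

Suppose that $\Omega$ is the $(a+j)$-th form. Then $v_1=\eta_j+O(t)$. So on
the first component
\begin{equation}\label{secondkind}
\Omega=t\eta_j\phi+O(t^2),
\end{equation}
where $\phi$ has polar part $d(1/z)$ and no $A$-periods. Hence
$u_n=t\kappa_n\eta_j+O(t^2)$, where $\kappa_n$ is independent of $j$. Put
$\gamma=c\kappa_2$. Then (\ref{periods}) gives
$$\tau_2-\tau_2\vert_{t=0}=t^2\mu\otimes\eta+t^3\gamma\,\eta\otimes\eta'+O(t^4)$$
for some holomorphic vector $\mu$. Since $\tau_2$ is symmetric and
$\eta\ne0$, the vector $\mu-t\gamma\eta'$ is a multiple of $\eta$ modulo
$t^2$. This gives the formula for $\tau_2$.
\end{proof}

\begin{corollary}\label{quadratic}
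Suppose that a period function $f\in\sO(F)$ vanishes to order at least $2$
along $D$. Then $f=\Psi_2+\Psi_3+O(t^4)$, where $\Psi_n$ is a form of degree
$n$ in the entries of $Q$ whose coefficients are holomorphic functions of
$(\tau_1,\tau_2)$.
\end{corollary}

\begin{proof}
Evaluation of quadratic differentials at $y$ is a tangent vector to $B_2$. By
Rauch's formula its image under the derivative of the period map is a
non-zero multiple of $\eta\otimes\eta$. Differentiating with respect to $y$
shows that $\eta\otimes\eta'+\eta'\otimes\eta$ is also the image of a tangent
vector. The same applies to $B_1$. So, by Proposition \ref{expansion}, any
function of $(\tau_1,\tau_2)$ that vanishes on the image of $B$ is $O(t^4)$.

Now expand $f=\sum\Psi_n$ in powers of $Q$. Since $f$ vanishes on $D$, the
term $\Psi_0$ vanishes on the image of $B$, and so is $O(t^4)$. The products
$\omega_i\eta_j$ are linearly independent on each fibre of $D\to B$, and $f$
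has no term linear in $t$. So the coefficients of $\Psi_1$ also vanish on the
image of $B$, and $\Psi_1=O(t^4)$.
\end{proof}

Let $\sR_n$ be the stalk at $0$ of the direct image on $B$ of
$(K_1\boxtimes K_2)^n$. It is a free $\sO_{B,0}$-module whose fibre is
$H^0(C_1,K^n)\otimes H^0(C_2,K^n)$. An element $f$ of $\sO(F)$ that vanishes
to order at least $n$ along $D$ has a \emph{leading coefficient}
$\ell_n(f)\in\sR_n$. This is zero exactly when $f$ vanishes to order at least
$n+1$.

\begin{lemma}\label{lift}
If $n\ge1$ then every element of $\sR_n$ is a leading coefficient.
\end{lemma}

\begin{proof}
Restrict $p$ to a small neighbourhood of $F$ that is proper over a
neighbourhood of $\tau_0$. Canonical systems have no base points, so by
Proposition \ref{expansion} the entries of $Q$ generate $\sO(-D)$. The map to
projective space that they define is finite on $F$. So $\sO(-D)$ is
relatively ample, and $R^1p_*\sO(-mD)$ vanishes at $\tau_0$ for $m\gg0$.

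For $m\ge2$ we have $H^1(F,(K_1\boxtimes K_2)^m)=0$. Since $B\to\fH_g$ is
finite at $0$, this gives $R^1p_*\sO_D(-mD)=0$ at $\tau_0$. By descending
induction $R^1p_*\sO(-mD)$ vanishes at $\tau_0$ for all $m\ge2$. Take
$m=n+1$.
\end{proof}

\section{Products of two Jacobians}

Keep the notation of Section \ref{plumbing} and put $V_i=H^0(C_i,K)$.

If $a=2$, let $W=\omega_1\omega_2'-\omega_2\omega_1'$ be the Wronskian. On
the curve $y^2=f(x)$ it is a constant multiple of $y(dx/y)^3$. So $W$ is
invariant under the hyperelliptic involution, and
\begin{equation}\label{genus2}
H^0(C_1,K^n)=\Sym^nV_1\oplus W\cdot\Sym^{n-3}V_1 .
\end{equation}
By Proposition \ref{expansion} the $2\times2$ minors of $Q$ vanish to order
at least $3$ along $D$, and
\begin{equation}\label{minor}
\ell_3(Q_{1j}Q_{2k}-Q_{1k}Q_{2j})=\tfrac12c^2\,W\otimes\Phi(\eta_j\wedge\eta_k).
\end{equation}

\begin{proposition}\label{normal2}
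Suppose that $b\ge3$ and that $C_2$ is not hyperelliptic. Suppose either that
$a=1$, or that $a=2$ and $\Phi_{C_2}$ is surjective. Then $\fJ_g$ is normal
at $\tau_0$.
\end{proposition}

\begin{proof}
The fibre $p^{-1}(\tau_0)$ is the disjoint union of $F$ and $\sigma F$. By
Lemma \ref{test} it is enough to show that, for all $n\ge0$, every element of
$\sR_n$ is the leading coefficient of a period function.

For $n=0$ this holds because $B\to\fH_g$ is an immersion. So the leading
coefficients of period functions form an $\sO_{B,0}$-submodule of $\sR_n$,
and it suffices to show that they span the fibre at $0$. Since
$\ell_1(Q_{ij})=c\,\omega_i\otimes\eta_j$, Noether's theorem shows that the
monomials of degree $n$ in the entries of $Q$ give all of
$\Sym^nV_1\otimes H^0(C_2,K^n)$. This settles the case $a=1$.

If $a=2$ and $n\ge3$, multiply the minors (\ref{minor}) by monomials of
degree $n-3$. By the surjectivity of $\Phi_{C_2}$ and Noether's theorem these
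products give all of $W\cdot\Sym^{n-3}V_1\otimes H^0(C_2,K^n)$. Now use
(\ref{genus2}).
\end{proof}

There are three different obstructions to normality.

\begin{proposition}\label{obstruct}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $a,b\ge3$ and neither curve is hyperelliptic;
\item[(ii)] $a=2$, $b\ge3$, $C_2$ is not hyperelliptic and $\Phi_{C_2}$ is
not surjective;
\item[(iii)] $a=1$, $b\ge4$ and $C_2$ is hyperelliptic.
\end{enumerate}
Then $\fJ_g$ is not normal at $\tau_0$. If also $\Aut(A_{\tau_0})=\Lambda$,
then $J_g$ is not normal at $[A_{\tau_0}]$.
\end{proposition}

\begin{proof}
By Lemma \ref{translate} it is enough to find a $\Lambda$-invariant element
$f$ of $\sO(p^{-1}(\tau_0))$ that is not a period function.

(i) The four translates of $F$ are disjoint. Let $f$ be the
$\Lambda$-invariant germ that equals $Q_{11}$ near $F$. Suppose that it is
the pullback of $\Psi$. By averaging over $\Lambda$ we can take $\Psi$ to be
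even in $Q$. Proposition \ref{expansion} then shows that $f$ has no term
linear in $t$, whereas $Q_{11}$ has one.

(ii) Choose $\theta\in H^0(C_2,K^3)$ outside the image of $\Phi_{C_2}$, and
extend it to a family of cubic differentials over $B_2$. By Lemma \ref{lift}
there is an $f\in\sO(F)$ with $\ell_3(f)=W\otimes\theta$. The stabilizer of
$F$ acts on $\sR_3$ through the hyperelliptic involution of $X_1$, which
fixes $W$. So, after averaging, $f$ extends to a $\Lambda$-invariant germ
along $p^{-1}(\tau_0)$.

Suppose that $f$ is a period function, and write $f=\Psi_2+\Psi_3+O(t^4)$ as
in Corollary \ref{quadratic}. Consider only plumbings of the fixed curves
$C_1$ and $C_2$. Since $\tau_1$ and $\tau_2$ are then constant modulo $t^2$,
we can take the coefficients of $\Psi_2$ and $\Psi_3$ to be constant. Use the
decomposition
$$\Sym^2(V_1\otimes V_2)=(\Sym^2V_1\otimes\Sym^2V_2)\oplus
({\textstyle\bigwedge^2}V_1\otimes{\textstyle\bigwedge^2}V_2)$$
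to write $\Psi_2=\Psi^++\Psi^-$. Here $\Psi^-$ is a linear combination of
minors of $Q$, and $\Psi^+=\sum q_\nu\otimes r_\nu$ for symmetric bilinear
forms $q_\nu$ and $r_\nu$. By Proposition \ref{expansion},
$$\Psi^+=c^2t^2\sum q_\nu(\omega,\omega)\,r_\nu(\eta,\eta)
+c^2t^3\sum q_\nu(\omega,\omega')\,r_\nu(\eta,\eta')+O(t^4).$$
The first sum vanishes for all $x$ and $y$, because $f$, $\Psi^-$ and
$\Psi_3$ are all $O(t^3)$. Differentiating it once in $x$ and once in $y$
shows that the second sum vanishes too. So, by (\ref{minor}),
$$W\otimes\theta\in(W\otimes\im\Phi_{C_2})+(\Sym^3V_1\otimes H^0(C_2,K^3)).$$
By (\ref{genus2}) this contradicts the choice of $\theta$.

(iii) Now $p^{-1}(\tau_0)=F$. The sign on $C_2$ acts on $B_2$ as an
involution $\iota$. On the cotangent space $H^0(C_2,K^2)$ it acts as the
hyperelliptic involution, whose $(-1)$-eigenspace has dimension $b-2\ge2$. So
there are anti-invariant functions $s_1,s_2$ on $B_2$ with independent
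differentials. Regard the invariant $1$-form $\theta=s_1\,ds_2$ as a family
of quadratic differentials. Then $\omega^2\otimes\theta\in\sR_2$ is
$\Lambda$-invariant. By Lemma \ref{lift} and averaging it equals $\ell_2(f)$
for some $\Lambda$-invariant $f$.

Suppose that $f$ is a period function, and fix $\tau_1$. Then Corollary
\ref{quadratic} and Rauch's formula give
$$\theta=\sum_{j,k}\psi_{jk}(\tau_2)\,d(\tau_2)_{jk}$$
on $B_2$, for some holomorphic functions $\psi_{jk}$. All the functions that
appear on the right are $\iota$-invariant. So their differentials at the base
point vanish on the $(-1)$-eigenspace of the tangent space, and then so does
$d\theta$. But $d\theta=ds_1\wedge ds_2$ does not.
\end{proof}

\section{Two elliptic tails}

The fibres of $p$ considered so far were smooth. There is one reducible fibre
that we must also examine.

\begin{proposition}\label{normal3}
Suppose that $A_\tau=E_1\times E_2\times\Jac(C)$, where the $E_i$ are
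elliptic curves, $C$ has genus at least $3$ and $\Phi_C$ is surjective. Then
$\fJ_g$ is normal at $\tau$.
\end{proposition}

The proof occupies this section. We can take $\tau$ to be block diagonal.
Since $C$ is not hyperelliptic, $p^{-1}(\tau)$ is the disjoint union of $F$
and $\sigma F$, where $F$ consists of the stable curves that are built from
$E_1$, $E_2$ and $C$ with their given markings. Such a curve is either a
chain of these three curves, in some order, or is obtained by attaching all
three to a copy of $\mathbb P^1$.

Let $B$ be the product of small neighbourhoods of the three marked curves in
$\fT_1$, $\fT_1$ and $\fT_{g-2}$. Let $X\to B$ be the family of deformations
of $C$, with relative cotangent bundle $K$, and let $\sE_n$ be the stalk at
$0$ of the direct image of $K^n$.

Near $F$ the singular curves form three smooth divisors $D_0,D_1,D_2$ with
normal crossings. On $D_0$ the curve $C$ splits off, and on $D_i$, for
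$i=1,2$, the curve $E_i$ does. Put
$$Z_0=D_1\cap D_2,\quad Z_1=D_0\cap D_2,\quad Z_2=D_0\cap D_1,\quad
\Delta=D_0\cap D_1\cap D_2 .$$
The conormal bundle of each $D_i$ is the product of the two cotangent lines
at the relevant node. When two marked points move on a curve, the cotangent
line at either of them on the stable model is the pullback of the canonical
bundle, twisted by the diagonal. So we have the following description.
\begin{enumerate}
\item $Z_0=X\times_BX$, where $(x_1,x_2)$ is the pair of points at which
$E_1$ and $E_2$ are attached, and $\Delta$ is the diagonal. Trivialize the
cotangent line of $E_i$ by its normalized $1$-form. Then
$\sO_{Z_0}(-D_i)=K_i(\Delta)$ for $i=1,2$, where $K_i$ is now the pullback of
$K$ from the $i$-th factor.
\item $Z_1$ is a family of elliptic curves $(E,o)$ over $\Delta$, whose zero
section is $\Delta$. A point of $E$ is the difference between the two nodes
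on the middle component. Both $\sO(-D_0)$ and $\sO(-D_2)$ restrict to
$\sO_E(o)$. The same holds with the indices $1$ and $2$ interchanged.
\end{enumerate}
In particular $F$, which is the union of the central fibres of the $Z_i$, is
connected. Fix a point $x\in F\cap\Delta$.

Let $I$ be the ideal of $Z_0$. If $f\in\sO(F)$ lies in $I^n$, call its class
in $I^n/I^{n+1}$ its \emph{initial form}. This is a sum of components
$f_{m_1m_2}$, with $m_1+m_2=n$, where $f_{m_1m_2}$ is a section of
$K_1^{m_1}K_2^{m_2}(n\Delta)$. We regard it as a meromorphic section of
$K_1^{m_1}K_2^{m_2}$. The components $Z_1$ and $Z_2$ restrict its pole. Let
$\mathbb S=\{0,2,3,4,\dots\}$ be the Weierstrass semigroup of a point on an
elliptic curve.

\begin{lemma}\label{gap}
If $f_{m_1m_2}$ has a pole of order exactly $k>0$ along $\Delta$, then
$2m_1-k$ and $2m_2-k$ lie in $\mathbb S$.
\end{lemma}

\begin{proof}
Choose local co-ordinates at $x$ that include equations $t_i$ of the $D_i$.
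Expand $f$ as a power series in $t_0,t_1,t_2$, whose coefficients are
functions of the other co-ordinates. Let $\Sigma$ be the set of exponents
$(\nu_0,\nu_1,\nu_2)$ that occur.

Say that $\nu\in\Sigma$ is \emph{extreme} if $(\nu_0,\nu_2)$ is minimal, for
the product order, among the pairs that arise from $\Sigma$, and $\nu_1$ is
least for this pair. We claim that then
\begin{equation}\label{extreme}
\nu_0+\nu_2-\nu_1\in\mathbb S .
\end{equation}
Indeed, at $x$ the function $f$ lies in the ideal
$$\mathcal K=\sO(-(\nu_0+1)D_0)+\sO(-(\nu_2+1)D_2)+\sO(-\nu_0D_0-\nu_2D_2).$$
The sheaf $\sO/\mathcal K$ is filtered by line bundles on the connected
manifold $Z_1$, so $f$ lies in $\mathcal K$ all along $Z_1$. Modulo the first
two summands it gives a section of $\sO_{Z_1}(-\nu_0D_0-\nu_2D_2)$, which
vanishes along $\Delta$ to order exactly $\nu_1$. On a general curve $E$ of
the family $Z_1\to\Delta$ we get a section of
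$\sO_E((\nu_0+\nu_2-\nu_1)o)$ that does not vanish at $o$. This proves
(\ref{extreme}).

Now put $m_0=n-k$. Then $m=(m_0,m_1,m_2)$ lies in $\Sigma$, and $m_0$ is
least for the given $(m_1,m_2)$. Also $\nu_1+\nu_2\ge n$ for all
$\nu\in\Sigma$. Choose an extreme $\nu$ with $\nu_0\le m_0$ and
$\nu_2\le m_2$. If $\nu_1\le m_1$ then these facts force $\nu=m$. If
$\nu_1>m_1$ then $(\nu_0,\nu_2)\ne(m_0,m_2)$, and so
$$m_0+m_2-m_1\ge(\nu_0+\nu_2+1)-(\nu_1-1)\ge2 .$$
In both cases $2m_2-k=m_0+m_2-m_1$ lies in $\mathbb S$. The same argument
with $Z_2$ applies to $2m_1-k$.
\end{proof}

Next we find the initial forms of the off-diagonal periods. Let $q$ be the
period that links $E_1$ to $E_2$, and let $Q_{ij}$ be those that link $E_i$
to $C$. Let $\eta_j$ denote the normalized $1$-forms on the fibres of $X$.

\begin{lemma}\label{initial}
The initial form of $Q_{ij}$ is $c\,\eta_j(x_i)$, of bidegree $(1,0)$ or
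$(0,1)$. The initial form of $q$ is a section $\beta$ of $K_1K_2(2\Delta)$,
of bidegree $(1,1)$, that has no zero on $\Delta$.
\end{lemma}

\begin{proof}
We plumb the elliptic curves one at a time. This is the computation of
\cite[p.~45]{F} and \cite{SB}, with $C$ in place of $\mathbb P^1$.

The bidegrees are as stated because $Q_{ij}$ vanishes on $D_i$ and $q$
vanishes on $D_1+D_2$. At a general point of $D_2$ the curve is $C'\cup E_2$,
with $C'$ smooth. By Proposition \ref{expansion} the leading coefficients of
$q$ and the $Q_{2j}$ along $D_2$ are $c$ times the values at the node of the
normalized $1$-forms of $C'$. Suppose that $C'$ is obtained by plumbing $E_1$
to $C$ at $x_1\ne x_2$, with parameter $t_1$. By (\ref{secondkind}), on $C$
these forms are $t_1\phi+O(t_1^2)$ and $\eta_j+O(t_1)$, where $\phi$ has
polar part $d(1/z)$ at $x_1$. So $\beta=c\,\phi(x_2)$, whose leading polar
coefficient along $\Delta$ is the constant $-c$. The statement for $Q_{1j}$
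follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normal3}]
Let $\mathcal A$ be the bigraded $\sO_{B,0}$-algebra generated by $\beta$ and
the $\eta_j(x_i)$. Since $B\to\fH_g$ is an immersion, Lemma \ref{initial}
shows that every bihomogeneous element of $\mathcal A$ is the initial form of
a period function.

We claim that $f_{m_1m_2}\in\mathcal A$ for every $f\in\sO(F)$ that lies in
$I^n$. We argue by induction on the order $k$ of the pole. If there is no
pole then $f_{m_1m_2}$ lies in $\sE_{m_1}\otimes\sE_{m_2}$, which is
contained in $\mathcal A$ by Noether's theorem and Nakayama's lemma.

Suppose that $k>0$. The leading polar coefficient of $f_{m_1m_2}$ is a
section of $K_1^{m_1}K_2^{m_2}(k\Delta)\vert_\Delta=K^{n-k}$, and so lies in
$\sE_{n-k}$. It is enough to find an element of $\mathcal A$ with the same
bidegree, the same order of pole and the same leading polar coefficient. For
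then we subtract the corresponding period function from $f$ and apply the
induction hypothesis to the difference.

If $k=2j$ then $m_1,m_2\ge j$, by Lemma \ref{gap}. Take $\beta^j$ times a
polynomial of bidegree $(m_1-j,m_2-j)$ in the $\eta_r(x_i)$. By Noether's
theorem every element of $\sE_{n-k}$ is the leading polar coefficient of such
a product.

If $k=2j-1$ then $2m_i-k$ is odd and lies in $\mathbb S$. So it is at least
$3$, and $m_1,m_2\ge j+1$. The element
$$\delta_{rs}=\eta_r(x_1)\eta_s(x_2)-\eta_s(x_1)\eta_r(x_2)$$
vanishes along $\Delta$, with leading coefficient
$\pm\Phi(\eta_r\wedge\eta_s)$. Take sums of products of $\beta^j\delta_{rs}$
with polynomials of bidegree $(m_1-j-1,m_2-j-1)$. Since $\Phi_C$ is
surjective, their leading polar coefficients fill out
$\sE_3\cdot\sE_{n-2j-2}$, which equals $\sE_{n-k}$ by Noether's theorem.

This proves the claim. So every $f\in\sO(F)$ is congruent to a period
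function modulo any given power of $I$, and Lemma \ref{test} completes the
proof.
\end{proof}

\section{The main results in genus at least five}

\begin{theorem}\label{main}
Suppose that $g\ge5$ and $\tau\in\fJ_g$.
\begin{enumerate}
\item[(i)] If $A_\tau$ is of type (a), (b) or (c) in Theorem \ref{intro1},
then $\fJ_g$ is normal at $\tau$ and $J_g$ is normal at $[A_\tau]$.
\item[(ii)] In all other cases $\fJ_g$ is not normal at $\tau$.
\item[(iii)] In those cases $J_g$ is not normal at $[A_\tau]$ either, except
possibly when $A_\tau=S\times\Jac(C)$, where $C$ is a non-hyperelliptic curve
of genus $g-2\ge10$ with a non-trivial automorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Oort and Steenbrink \cite{OS} prove that $\fT_g/\sigma\to\fH_g$ is an
immersion on the locus of smooth curves. This is case (a). Cases (b) and (c)
are Propositions \ref{normal2} and \ref{normal3}. Normality passes to finite
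quotients.

(ii) The non-normal locus of $\fJ_g$ is closed and $\Gamma_g$-invariant. So
it is enough to show that $A_\tau$ is a limit of products to which
Proposition \ref{obstruct} applies. Write $A_\tau$ as a product of at least
two Jacobians, and let $\Jac(C)$ be a factor of largest dimension $h$.

If $h=g-1$ then $C$ is hyperelliptic, and case (iii) of the proposition
applies.

If $h=g-2$ then $A_\tau=S\times\Jac(C)$ and $\Phi_C$ is not surjective. The
surface $S$ is a limit of general Jacobians of genus $2$. If $C$ is
hyperelliptic then it is a limit of general trigonal curves
\cite[Ch.~XXI]{ACG}, whose Wahl maps are not surjective. So, whether $C$ is
hyperelliptic or not, $A_\tau$ is a limit of products as in case (ii).

Suppose that $h\le g-3$. If some product of factors has dimension $a$ with
$3\le a\le g-3$, then $A_\tau$ is a limit of products of two general
Jacobians as in case (i). If not, then $h\le2$. Then some product of factors
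has dimension $3$ or $4$, and so $g\le6$. Also some product of factors has
dimension $2$. So $A_\tau$ is a limit of products of general Jacobians of
genera $2$ and $g-2\le4$, to which case (ii) applies.

(iii) The non-normal locus of $J_g$ is also closed, so it is enough to choose
the approximating products with automorphism group $\Lambda$. A general
elliptic or hyperelliptic curve has automorphism group of order $2$, and a
general curve, or general trigonal curve, of genus at least $3$ has trivial
automorphism group. So such a choice is possible unless $h=g-2$ and $C$ is a
non-hyperelliptic curve with a non-trivial automorphism. If $h\le9$ it is
possible then too, because $C$ can be replaced by a general curve.
\end{proof}

\begin{corollary}\label{nonnormal}
If $g\ge5$ then none of $\fJ_g$, $J_g$ and $J_g^S$ is normal. None of them
satisfies Serre's condition $S_2$, so none is Cohen--Macaulay.
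\end{corollary}

\begin{proof}
By Theorem \ref{main} the non-normal loci of $\fJ_g$ and $J_g$ are non-empty.
They consist of products, so they have codimension at least $2$. Apply
Serre's criterion, and note that $J_g$ is open in $J_g^S$.
\end{proof}

Let $\sO(k)$ denote the coherent sheaf on $A_g^S$ of modular forms of weight
$k$.

\begin{theorem}\label{growth}
If $g\ge5$ then, for large even $k$, the dimension of the cokernel of
$r_{g,k}$ lies between two positive constant multiples of $k^{3g-6}$.
\end{theorem}

\begin{proof}
Let $\bar p:\overline{\mathcal M}_g\to A_g^S$ be the extended period map, and
let $\mathcal C_k$ be the cokernel of $\sO(k)\to\bar p_*\lambda^k$. Choose an
even $N$, sufficiently divisible, so that $\sO(N)$ is an ample line bundle
and $\mathcal C_{k+N}=\mathcal C_k\otimes\sO(N)$. By Serre's vanishing
theorem the cokernel of $r_{g,k}$ is $H^0(\mathcal C_k)$ for large $k$. On
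each residue class modulo $N$ its dimension is then a polynomial in $k$,
whose degree is the dimension of the support of $\mathcal C_k$.

Suppose that $k$ is even. The analytic stalk of $\mathcal C_k$ at $[A_\tau]$
is
$$\left(\left(\sO(p^{-1}(\tau))^\sigma/\sO_{\fJ_g,\tau}\right)\otimes
\lambda^k\right)^{\Aut(A_\tau)} .$$
Every component of $J_g^S-M_g$ has dimension at most $3g-6$, apart from the
image of $A_1\times J_{g-1}$, which is irreducible of dimension $3g-5$. By
cases (a) and (b) the support contains no point of $M_g$ and does not contain
the general point of this image. So its dimension is at most $3g-6$.

On the other hand, Proposition \ref{obstruct} applies to a general point of
$J_3\times J_{g-3}$. (Use case (ii) if $g=5$ and case (i) if $g\ge6$.) There
$\Aut(A_\tau)=\Lambda$, whose automorphy factors are $\pm1$. So the support
contains the image of $J_3\times J_{g-3}$, which has dimension $3g-6$.
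\end{proof}

\section{The Satake boundary in genus four}

By Igusa's theorem \cite{Ig}, the reduced locus $\fJ_4$ is the divisor of the
Schottky form, which has weight $8$. It is smooth at the Jacobians of
non-hyperelliptic curves. The remaining points form a set of dimension $7$ in
this $9$-dimensional hypersurface. So $\fJ_4$ is normal, by Serre's
criterion, and then so is $J_4$. To carry this over to $J_4^S$ we need a
bound on the depth of $A_4^S$ along its boundary.

Put $X=A_4^S$, and let $X_r=A_r^S$, for $0\le r\le3$, be its closed boundary
strata. We use the following standard constructions \cite{FC}. Let $X'$ be
the Satake compactification of level $3$, so that $X=X'/G$ with
$G=Sp_8(\Z/3)$, and $\lambda$ is an ample $G$-linearized line bundle on $X'$.
Let $\pi:Y\to X'$ be a smooth projective $G$-equivariant toroidal
compactification whose boundary $D$ has simple normal crossings. Then
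$\sO(K_Y+D)=\lambda^5$. Let $\rho:Y\to X$ be the composite. Every stratum of
$D$ maps onto some $X_r$. After a barycentric subdivision, the reduced
inverse image $D_r$ of each $X_r$ is a union of components of $D$.

For a $G$-linearized sheaf $\mathcal F$ on $Y$ put
$\sH^i(\mathcal F)=(R^i\rho_*\mathcal F)^G$. This is a direct summand of
$R^i\rho_*\mathcal F$, and $\sO(m)=\sH^0(\lambda^m)$.

We need the torsion-freeness theorem of Ambro and Fujino
\cite[Theorem~6.3]{Fu}, in the following form. \emph{Suppose that $D'$ is a
reduced divisor on $Y$ with simple normal crossings, and that $L$ is a line
bundle such that $L-(K_Y+D')$ is $\rho$-semi-ample. Then every associated
point of $R^i\rho_*L$ is the generic point of $X$ or of the image of a
stratum of $D'$.} The use of this theorem to bound depth is familiar from the
theory of log canonical singularities \cite[Ch.~7]{K}. Here it reduces the
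question to the homology of the stabilizers of boundary points.

\begin{lemma}\label{depth}
If $m$ is even then $\sH^1(\lambda^m)=0$.
\end{lemma}

\begin{proof}
Suppose not. The sheaf vanishes on $A_4$, over which $\rho$ is finite. By the
theorem with $D'=D$, its support is $X_r$ for some $r\le3$. The sheaf
$\sH^1(\lambda^m(-D_r))$ agrees with it outside $X_r$, and so is supported in
$X_r$. No stratum of $D-D_r$ lies in $D_r$. So the theorem with $D'=D-D_r$
shows that $\sH^1(\lambda^m(-D_r))=0$. Hence $\sH^1(\lambda^m)$ embeds in
$\sH^1(\lambda^m\vert_{D_r})$, and it is enough to show that this last sheaf
vanishes at a general point of $X_r$.

Let $y\in X'$ lie over such a point, let $G_y$ be its stabilizer and let $P$
be the fibre of $D_r$ over $y$. By generic smoothness $P$ is a projective
variety with normal crossings. The group $G_y$ acts trivially on the boundary
stratum near $y$. So, by generic base change, we must show that
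\begin{equation}\label{fibre}
(H^1(P,\sO_P)\otimes\lambda_y^m)^{G_y}=0 .
\end{equation}

Put $s=4-r$. The group $G_y$ is the image of the stabilizer
$\Gamma_y\subset\Gamma_4$ of a general point of the rational boundary
component $\fH_r$. We have
$$\Gamma_y=U\rtimes(GL_s(\Z)\times Z),$$
where $Z$ is the centre of $\Gamma_r$, and $U$ is a central extension of
$\Z^{2r}\otimes\Z^s$ by the lattice $U_0$ of symmetric integral $s\times s$
matrices. The automorphy factor is $\pm1$ on $\Gamma_y$. Since $m$ is even,
$G_y$ acts trivially on $\lambda_y^m$.

Since $P$ is projective with normal crossings, $H^1(P,\C)\to H^1(P,\sO_P)$ is
surjective. Moreover $H^1(P,\C)$ is the limit of the groups
$H^1(\pi^{-1}(V),\C)$ over neighbourhoods $V$ of $y$, and each of these
embeds in $H^1(\pi^{-1}(V)-D,\C)$. By the construction of the Satake topology
\cite[Ch.~II]{Fr}, the sets $\pi^{-1}(V)-D$ are cofinal with the quotients,
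by the level $3$ subgroup of $\Gamma_y$, of the following $\Gamma_y$-stable
subsets of $\fH_4$. The upper left $r\times r$ block of $\tau$ is required to
lie in a small ball, and the Schur complement of the corresponding block of
$\operatorname{Im}\tau$ is required to exceed a large constant on
$\Z^s-\{0\}$. Such a subset is homeomorphic to a product of convex sets, and
so is contractible. Therefore $H^1(P,\C)^{G_y}$ embeds in
$\Hom(\Gamma_y,\C)$.

Let $\chi:\Gamma_y\to\C$ be a homomorphism. If $s\ge2$ then $\chi$ kills
$U_0$, on which there is no non-zero $GL_s(\Z)$-invariant linear form. If
$s=1$ then it kills $U_0$ because $[U,U]$ has finite index in $U_0$. Next,
$\chi$ kills $U/U_0$, on which $-1\in GL_s(\Z)$ acts as $-1$. Finally
$GL_s(\Z)\times Z$ has finite abelianization. So $\chi=0$, and (\ref{fibre})
follows.
\end{proof}

\begin{lemma}\label{vanish}
If $m$ is even and $m\ge r+2$, then $H^1(A_r^S,\sO(m))=0$.
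\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\mathcal S(m)$ be
the sheaf of cusp forms. The sequence
$$0\to\mathcal S(m)\to\sO_{A_r^S}(m)\to\sO_{A_{r-1}^S}(m)\to0$$
is exact. Indeed, surjectivity can be checked after twisting by a high power
of the ample line bundle $\sO(N)$, and Siegel's operator is surjective in
large even weights \cite{Fr}. Let $(Y_r,D)$ be a smooth projective toroidal
compactification of level $3$ in genus $r$. By the Leray spectral sequence
$H^1(\mathcal S(m))$ embeds in
$$H^1(Y_r,\lambda^m(-D))=H^1(Y_r,\sO(K_{Y_r})\otimes\lambda^{m-r-1}).$$
This vanishes by the Kawamata--Viehweg theorem, because $\lambda$ is nef and
big.
\end{proof}

\begin{theorem}\label{four}
\begin{enumerate}
\item[(i)] $\fJ_4$, $J_4$ and $J_4^S$ are normal.
\item[(ii)] Every Teichm\"uller modular form of genus $4$ and even weight
$k\ge14$ is the restriction of a Siegel modular form. This Siegel form is
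unique modulo multiples of the Schottky form.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j:A_4\to X$ be the inclusion. Lan's higher Koecher principle \cite{L}
says that, for Zariski open $V\subset X'$, the restriction
$$H^i(\pi^{-1}(V),\lambda^m)\to H^i(\pi^{-1}(V)-D,\lambda^m)$$
is bijective when $i+1$ is less than the codimension of the boundary of $X'$.
This codimension is $4$. So $R^1j_*j^*\sO(m)=\sH^1(\lambda^m)$, which is zero
for even $m$ by Lemma \ref{depth}.

Let $\sO_{J_4}(k)$ be the sheaf on $A_4$ of $\Gamma_4$-invariant sections of
$\lambda^k$ on $\fJ_4$. Multiplication by the Schottky form gives an exact
sequence
$$0\to j^*\sO(k-8)\to j^*\sO(k)\to\sO_{J_4}(k)\to0 .$$
For even $k$, applying $j_*$ therefore gives an exact sequence
\begin{equation}\label{sequence}
0\to\sO(k-8)\to\sO(k)\to j_*\sO_{J_4}(k)\to0 .
\end{equation}

(i) We have seen that $\fJ_4$ and $J_4$ are normal. Take $k=0$ in
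(\ref{sequence}). The image of $\sO_X$ in $j_*\sO_{J_4}$ is $\sO_{J_4^S}$. So
$\sO_{J_4^S}=j_*\sO_{J_4}$, and this is a sheaf of integrally closed domains.

(ii) A Teichm\"uller modular form of even weight $k$ is a $\sigma$-invariant
function on $\fT_4$. Since $\fJ_4$ is normal, it descends to a section of
$\sO_{J_4}(k)$. By (\ref{sequence}) the obstruction to extending it lies in
$H^1(X,\sO(k-8))$, which vanishes for $k\ge14$ by Lemma \ref{vanish}. The
same sequence gives the uniqueness.
\end{proof}

\begin{thebibliography}{CHM}

\bibitem[ABS]{ABS} E. Arbarello, A. Bruno and E. Sernesi, \emph{On hyperplane
sections of K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 562--596.

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. A. Griffiths,
\emph{Geometry of algebraic curves}, Vol. I (with J. Harris) and Vol. II,
Springer, 1985 and 2011.

\bibitem[Br]{Br} J. N. Brawner, \emph{The Gaussian--Wahl map for trigonal
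curves}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1357--1361.

\bibitem[CC]{CC} S. Carpi and G. Codogni, \emph{Vertex operator algebras,
partition functions and Teichm\"uller modular forms}, arXiv:2605.26972.

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{On the
surjectivity of the Wahl map}, Duke Math. J. \textbf{57} (1988), 829--858.

\bibitem[CPT]{CPT} E. Colombo, G. P. Pirola and A. Tortora,
\emph{Hodge--Gaussian maps}, arXiv:math/0005283.

\bibitem[D]{D} L. Drakengren, \emph{The fiber product of the Torelli map with
any product $\mathcal A_{g_1}\times\dots\times\mathcal A_{g_k}\to\mathcal A_g$
is reduced}, arXiv:2601.02592.

\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian
varieties}, Springer, 1990.

\bibitem[F]{F} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture
Notes in Math. \textbf{352}, Springer, 1973.

\bibitem[Fr]{Fr} E. Freitag, \emph{Siegelsche Modulfunktionen}, Springer,
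1983.

\bibitem[Fu]{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal
model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Ha]{Ha} R. Hain, \emph{Finiteness and Torelli spaces}, in Problems
on mapping class groups and related topics, Proc. Sympos. Pure Math.
\textbf{74}, Amer. Math. Soc., 2006.

\bibitem[Ho]{Ho} W. L. Hoyt, \emph{On products and algebraic families of
Jacobian varieties}, Ann. of Math. \textbf{77} (1963), 415--423.

\bibitem[HN]{HN} X. Hu and C. Norton, \emph{General variational formulas for
Abelian differentials}, Int. Math. Res. Not. (2020), 3540--3581.

\bibitem[Ic]{Ic} T. Ichikawa, \emph{Generalized Tate curve and integral
Teichm\"uller modular forms}, Amer. J. Math. \textbf{122} (2000), 1139--1174.

\bibitem[Ig]{Ig} J.-I. Igusa, \emph{On the irreducibility of Schottky's
divisor}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981),
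531--545.

\bibitem[K]{K} J. Koll\'ar, \emph{Singularities of the minimal model
program}, Cambridge University Press, 2013.

\bibitem[L]{L} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett.
\textbf{23} (2016), 163--199.

\bibitem[OS]{OS} F. Oort and J. Steenbrink, \emph{The local Torelli problem
for algebraic curves}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers
1979, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Asymptotic period relations for
Jacobian elliptic surfaces}, arXiv preprint, 2019.

\bibitem[T]{T} S. Tsuyumine, \emph{Factorial property of a ring of
automorphic forms}, Trans. Amer. Math. Soc. \textbf{296} (1986), 111--123.

\bibitem[W]{W} J. Wahl, \emph{The Jacobian algebra of a graded Gorenstein
singularity}, Duke Math. J. \textbf{55} (1987), 843--871.

\bibitem[Y]{Y} A. Yamada, \emph{Precise variational formulas for abelian
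differentials}, Kodai Math. J. \textbf{3} (1980), 114--143.

\end{thebibliography}
\end{document}
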